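# Exact barrier certificates for degenerate diffusions over unbounded time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Chen, Xue, Sankaranarayanan and Zhan showed that an exponential barrier certificate makes late safety violations of a polynomial SDE negligible. They asked whether their bounds converge to the exact failure probability. We show that one such certificate, however loose, yields certificates that are arbitrarily close to exact. No ellipticity, boundary regularity or boundedness is needed. The new certificates are polynomial on compact domains and rational in general, and polynomials can fail on unbounded domains. This settles the question. We also characterize when an exponential certificate exists on a compact domain. For elliptic noise and smooth boundaries, we prove that the sum-of-squares hierarchy converges exponentially fast.

## 1. Setting and previous results

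Let $dX_t=b(X_t)dt+\sigma(X_t)dW_t$ in $\mathbb R^n$, with $b,\sigma$ polynomial, and let
$$A=b\cdot\nabla+\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2).$$
Stopping times refer to the augmented Brownian filtration. Fix a closed domain $K$, a closed unsafe set $U\subset K$ and a compact initial set $I\subset K$. For closed $D$ put $\zeta_D=\inf\{t:X_t\notin D\}$, and write $\zeta=\zeta_K$. The *failure probability* is
$$p(x)=P_x(X_t\in U\text{ for some finite }t\le\zeta).$$
We assume that $X$ does not explode in $K$, and that for all $k,T$
$$E_x\sup_{t\le T\wedge\zeta}|X_t|^k\quad\text{is locally bounded in }x\in K.\tag{M}$$
This is automatic if $K$ is compact, or if $b,\sigma$ are globally Lipschitz as in [1].

For $\lambda\ge0$, a **$\lambda$-certificate** is a function $B\in C^2(\mathbb R^n)$ with
$$B\ge0\text{ on }K,\qquad B\ge1\text{ on }U,\qquad (A+\lambda)B\le0\text{ on }K.$$
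The case $\lambda=0$ is the barrier certificate of Prajna, Jadbabaie and Pappas [2]. The process $e^{\lambda(t\wedge\zeta)}B(X_{t\wedge\zeta})$ is a nonnegative supermartingale, so on $K$
$$B(x)\ge u_\lambda(x):=\sup_\tau E_x[e^{\lambda\tau};\ \tau<\infty,\ \tau\le\zeta,\ X_\tau\in U].\tag{1}$$
Note that $u_0=p$. The probability of visiting $U$ during $[T,\zeta]$ is at most $u_\lambda(x)e^{-\lambda T}$.

For $D=\{g_1\ge0,\dots,g_m\ge0\}$, let $\mathcal T(D)$ consist of the sums $\sum_{e\in\{0,1\}^m}s_e\,g_1^{e_1}\cdots g_m^{e_m}$ with each $s_e$ a sum of squares (SOS). This cone is closed under products. We write $\mathcal T_d(D)$ when every term has degree at most $d$. Membership in $\mathcal T_d(D)$ is a semidefinite constraint. When $K$ and $U$ are described in this way, a polynomial certificate is **SOS** if $B,\,-(A+\lambda)B\in\mathcal T(K)$ and $B-1\in\mathcal T(U)$.

**The theorem of [1].** Feng et al. assume a polynomial vector $V$ with

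- $V\ge0$ and $AV\le-\Lambda V$ on $K$;
- $\Lambda V\le0$ on $\partial K$;
- $V\ge l$ on $U$, for a positive vector $l$.

Here $\Lambda$ has nonnegative off-diagonal entries and eigenvalues of positive real part. They conclude that the probability of failing after time $T$ tends to zero exponentially. They then add a separate bound for $[0,T]$, and leave open whether the total converges to the exact probability.

Their hypothesis always gives a scalar certificate. Let $\lambda_0>0$ be the largest real part of an eigenvalue of $\Lambda$. By Perron–Frobenius there is a nonzero $w\ge0$ with $w^{\mathsf T}\Lambda=\lambda_0w^{\mathsf T}$. Then $w\cdot V/(w\cdot l)$ is a polynomial $\lambda_0$-certificate.

**Later work.** The strongest results I know are the following.

- On finite horizons and compact domains, Miller, Tacchi, Henrion and Sznaier [3] prove convergence of an SOS hierarchy. Xue [4] proves completeness of polynomial barriers there under uniform ellipticity.
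- On the infinite horizon, Henrion, Junca and Velasco [5] prove SOS convergence for exit problems of nondegenerate diffusions on bounded domains. Xue [6] proves completeness of polynomial and SOS reach-avoid certificates, assuming a bounded domain, a $C^{2,\gamma}$ boundary and uniform ellipticity.
- Schlosser, Tacchi and Lazarev [7] and Schlosser and Tacchi [8] obtain convergence rates for elliptic exit problems that are inverse-polynomial in the degree.
- Kordabad, Majumdar, Mamduhi and Soudjani [9] give complete certificates for almost-sure temporal properties. These are Borel functions constrained through transition kernels, not polynomials.

None of the three examples in [1] is uniformly elliptic, and two have unbounded domains.

## 2. New results

**Theorem 1 (exactness).** Suppose a polynomial $\lambda_0$-certificate $V$ exists, with $\lambda_0>0$. Let $0\le\lambda<\lambda_0$ and $\varepsilon>0$.

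(a) There is a $\lambda$-certificate $B=P/(1+|x|^2)^N$, with $P$ a polynomial, such that
$$\max_IB\le\sup_Iu_\lambda+\varepsilon .$$

(b) If $K$ is compact, $B$ can be taken polynomial, and SOS if $V$ is SOS.

(c) If $K$ is compact and $\lambda=0$, then (b) holds under a weaker hypothesis: $V$ is a polynomial $0$-certificate with $AV<0$ on $K\cap\{V>0\}$.

So the hypothesis of [1] already suffices to certify the exact failure probability to any accuracy. For $\lambda>0$, the theorem and (1) identify the best constant that a $\lambda$-certificate can give in the tail bound.

Call a compact set $D$ a *trap* if $P_x(\zeta_D=\infty)=1$ for some $x\in D$.

**Theorem 2 (existence).** Let $K$ be compact.

(a) If $K$ is not a trap, then
$$\lambda_*:=-\lim_{t\to\infty}t^{-1}\log\sup_{x\in K}P_x(\zeta\ge t)\in(0,\infty].$$
For every $\lambda\in[0,\lambda_*)$ there is a polynomial $\Psi$ with $\Psi>1$ and $(A+\lambda)\Psi<-1$ on $K$. For $\lambda>\lambda_*$, no $\lambda$-certificate is strictly positive on $K$.

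(b) A polynomial $\lambda$-certificate exists for some $\lambda>0$ if and only if there is a polynomial $V\ge0$ on $K$ whose zero set $Z$ in $K$ satisfies:

- $Z\cap U=\emptyset$;
- $AV\le-\lambda_0V$ on a neighbourhood of $Z$ in $K$, for some $\lambda_0>0$;
- $K\setminus Z$ contains no trap.

For compact $K$, this covers the following cases.

1. *Noise in one direction.* If $(\sigma\sigma^{\mathsf T})_{11}>0$ on $K$, then $Ae^{kx_1}>0$ on $K$ for large $k$. Hence $E_x\zeta<\infty$ and $K$ is not a trap. This includes Example 3 of [1] and the verification problem of [6], whose reach-avoid probability has the form $1-p$.
2. *Stable equilibria.* Let $Z\subset K\setminus U$ be a finite set of common zeros of $b$ and $\sigma$ with mean-square exponentially stable linearizations. The product of their quadratic Lyapunov functions satisfies the local condition in (b). Theorem 1 therefore applies if $K\setminus Z$ contains no trap.
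3. *Finite horizons.* After time is adjoined to the state, $[0,T]\times K$ is never a trap.

**Theorem 3 (exponential convergence).** Let $K=\{g_1\ge0,\dots,g_m\ge0\}$ be compact, with $\sigma\sigma^{\mathsf T}$ positive definite on $K$. Suppose the faces $\Gamma_j=K\cap\{g_j=0\}$ are pairwise disjoint, and $\nabla g_j\ne0$ on $\Gamma_j$. Describe $U=\Gamma_1$ by adding the constraint $-g_1\ge0$, and $\partial K$ by adding $-g_1\cdots g_m\ge0$.

(a) For each $\lambda\in[0,\lambda_*)$ there is $c>0$ such that, for all large $d$, some polynomial $B$ satisfies
$$B,\ -(A+\lambda)B\in\mathcal T_d(K),\qquad B-1\in\mathcal T_d(U),\qquad 0\le B-u_\lambda\le e^{-cd}\text{ on }K.$$

(b) For each polynomial $\varphi$ there is $c>0$ such that, for all large $d$, some polynomial $B$ satisfies
$$-AB\in\mathcal T_d(K),\qquad B-\varphi\in\mathcal T_d(\partial K),\qquad 0\le B(x)-E_x\varphi(X_\zeta)\le e^{-cd}\text{ on }K.$$

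Thus degree $O(\log(1/\varepsilon))$ gives accuracy $\varepsilon$ at every initial point. On the ball, (b) is the problem for which [7, 8] give a degree polynomial in $1/\varepsilon$.

**Theorem 4 (the question of [1]).** Under the hypothesis of [1], if $K$ is compact, the bounds of [1] converge to $\sup_Ip$ as the degree and $T$ tend to infinity. For unbounded $K$ this is false. There is a linear SDE on $\mathbb R^2$ satisfying that hypothesis for which $\sup_Ip=0$, yet every such bound is at least $0.999$.

We use three classical facts repeatedly.

- **Dini.** If upper semicontinuous (usc) functions $f_j$ decrease to $f$ on a compact set, then $\max f_j\downarrow\max f$.
- **Weierstrass.** A $C^2$ function on $\mathbb R^n$ can be approximated by polynomials, together with two derivatives, uniformly on any compact set.
- **Schmüdgen [10].** If $D=\{g_1\ge0,\dots,g_m\ge0\}$ is compact, every polynomial strictly positive on $D$ lies in $\mathcal T(D)$. In particular, $\Psi$ in Theorem 2 is SOS when $K$ and $U$ have this form.

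## 3. Smooth majorants without ellipticity

For degenerate noise, $u_\lambda$ may be discontinuous. The next lemma replaces elliptic regularity.

**Lemma 5.** Let $J\subset D$ be compact sets, and let $h\ge0$ be bounded, usc and zero outside $D$. Let $\lambda\ge0$, and suppose that
$$e^{\lambda T}\sup_{x\in D}P_x(\zeta_D\ge T)<1\quad\text{for some }T>0.\tag{2}$$
Put $u(x)=\sup_\tau E_x[e^{\lambda\tau}h(X_\tau);\ \tau<\infty,\ \tau\le\zeta_D]$. For every $\varepsilon>0$ there is $f\in C^2(\mathbb R^n)$ with
$$f>h\text{ on }D,\qquad(A+\lambda)f<0\text{ on }D,\qquad f\le\sup_Ju+\varepsilon\text{ on }J.$$

*Proof.* **Step 1: soft killing.** Multiply $b$ and $\sigma$ by a smooth compactly supported cutoff equal to $1$ near $D$. This changes nothing in the statement.

Choose a smooth $\kappa\ge0$ with zero set $D$, equal to $1$ outside a ball. Choose continuous $h_j\downarrow h$ supported in a common ball, for instance $h_j(x)=\sup_y(h(y)-j|x-y|)$. Define
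$$\mathcal E^j_t=\exp\Big(\lambda t-j\int_0^t\kappa(X_s)ds\Big),\qquad Q^j_t\phi(x)=E_x[\mathcal E^j_t\phi(X_t)],\qquad Y^j_t=\mathcal E^j_th_j(X_t).$$
For a starting point in $D$, we have $Y^j_t\downarrow Y_t:=e^{\lambda t}h(X_t)1_{\{t\le\zeta_D\}}$.

The functions $Q^j_T1$ are continuous and constant outside a fixed ball. They decrease to $e^{\lambda T}P_x(\zeta_D\ge T)$. By Dini and (2), $\sup Q_T^{j_0}1<1$ for some $j_0$. From now on $j\ge j_0$.

For $t\in[k,k+1]$ we have $Y^j_t\le e^\lambda\|h_1\|_\infty\mathcal E^j_k$. Together with the semigroup property, this gives $M,\alpha>0$, independent of $j$ and $x$, such that
$$Q^j_t1\le Me^{-\alpha t},\qquad E_x\sup_{t\ge R}Y^j_t\le Me^{-\alpha R}.\tag{3}$$

Let $w_j(x)=\sup_\tau E_xY^j_\tau$, with $Y^j_\infty=0$. This function has compact support. It is continuous, by (3) and the continuous dependence of $X$ on its starting point over bounded time intervals.

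**Step 2: $w_j\downarrow u$ on $D$.** We use compactness of randomized stopping times, an idea of Baxter and Chacon [11].

Fix $x\in D$ and $R>0$, and let $\ell=\lim_jw_j(x)$. Clearly $\ell\ge u(x)$. By (3) there are stopping times $\tau_j\le R$ with $EY^j_{\tau_j}\ge\ell':=\ell-2Me^{-\alpha R}$.

The processes $1_{\{\tau_j\le t\}}$ are bounded in $L^2(\Omega\times[0,R])$. Apply weak compactness and Mazur's lemma, and pass to a subsequence. We obtain convex combinations $\mu_k$ of the random measures $\delta_{\tau_j}$, $j\ge k$, whose distribution functions converge almost everywhere. Hence, almost surely, $\mu_k$ converges weakly to a probability measure $\mu$ on $[0,R]$. The process $\mu[0,t]$ is adapted, because the filtration is complete and right-continuous.

For $k\ge i$, monotonicity in $j$ gives $E\int Y^i\,d\mu_k\ge\ell'$. The process $Y^i$ is bounded and continuous on $[0,R]$. Letting $k\to\infty$ and then $i\to\infty$ gives $E\int Y\,d\mu\ge\ell'$.

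Each $\tau(r)=\inf\{t:\mu[0,t]\ge r\}$, $0<r<1$, is a stopping time. Therefore
$$\ell'\le E\int Y\,d\mu=\int_0^1EY_{\tau(r)}\,dr\le u(x).$$
Letting $R\to\infty$ gives $\ell=u(x)$.

**Step 3: smoothing.** By Dini, fix $j$ with $w_j\le\sup_Ju+\varepsilon$ on $J$. Write $Q_t=Q_t^j$ and $L=A+\lambda-j\kappa$.

The backward Kolmogorov equation holds for smooth coefficients with bounded derivatives, with no nondegeneracy assumption [12, §2.9]. For bounded smooth $\phi$ with bounded derivatives, it gives
$$\int_0^tQ_s\phi\,ds\in C^2,\qquad L\int_0^tQ_s\phi\,ds=Q_t\phi-\phi.\tag{4}$$

Let $\psi$ be a positive multiple of $\int_0^TQ_s1\,ds$ with $\psi\le\varepsilon$. Since $Q_T1<1$, there is $\beta\in(0,\varepsilon/3]$ with $\psi\ge3\beta$ and $L\psi\le-\beta$ on $D$. The functions $h_j$ and $w_j$ are bounded and uniformly continuous. So there is $\delta>0$ with
$$Q_sh_j\ge h_j-\beta,\qquad Q_sw_j\le w_j+\beta\qquad(0\le s\le\delta).$$

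Set $v_0=h_j$ and $v_{k+1}=\max(h_j,Q_\delta v_k)$. By backward induction, $v_k$ is the value of stopping $Y^j$ at times in $\{0,\delta,\dots,k\delta\}$. Hence $h_j\le v_k\le w_j$. Also $0\le v_{k+1}-v_k\le Q_{k\delta}(v_1-v_0)$. By (3), $v_k$ converges uniformly to a continuous, compactly supported $v$ with
$$h_j\le v\le w_j,\qquad Q_\delta v\le v.$$

Take $\phi\in C_c^\infty$ uniformly close to $v$, and put $\bar\phi=\delta^{-1}\int_0^\delta Q_s\phi\,ds$. If $\phi$ is close enough, then by (4)
$$h_j-2\beta\le\bar\phi\le w_j+2\beta,\qquad L\bar\phi=\delta^{-1}(Q_\delta\phi-\phi)<\beta .$$
On $D$ we have $L=A+\lambda$. So $f=\bar\phi+\psi$ works, with $3\varepsilon$ in place of $\varepsilon$. ∎

## 4. Proof of Theorem 1

At an equilibrium, $AB=0$ for every $B$. So the certificate inequalities cannot in general be made strict, and plain polynomial approximation may destroy them. We first glue a nearly optimal smooth function to $V$. We then approximate only a factor that is strictly positive. Peet [13] uses weighted approximation for a related purpose with ODEs.

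Assume $\varepsilon<1/4$. Put $S=-(A+\lambda)V$ and $\theta=\lambda/\lambda_0$, with $\theta=0$ in case (c). In all cases $S\ge0$ on $K$, and $S>0$ on $K\cap\{V>0\}$.

**Step 1: a compact piece.** Choose $a\in(0,\varepsilon)$ with $a^{1-\theta}V^\theta\le\varepsilon$ on $I$. For $R>\max_I|x|$ let
$$D=K\cap\{V\ge a\}\cap\{|x|\le R\},\qquad h=1_{U\cap D}+V\,1_{D\cap\{|x|=R\}}.$$
Condition (2) holds, because $P_x(\zeta_D\ge t)\le e^{-\lambda_0t}\max_DV/a$. In case (c) it holds because $E_x\zeta_D\le\max_DV/\min_DS$.

Let $u$ be the value function of Lemma 5. If $K$ is compact, take $R>\max_K|x|$, so that $u\le u_\lambda$ on $D$. Otherwise, split the contribution of the second term of $h$ according to whether $\tau>T$. This gives
$$u(x)\le u_\lambda(x)+e^{-(\lambda_0-\lambda)T}V(x)+\frac{e^{\lambda T}}R\,E_x\sup_{t\le T\wedge\zeta}|X_t|V(X_t).$$
Using (M), choose $T$ and then $R$ so that $u\le u_\lambda+\varepsilon$ on $I\cap D$.

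Take $f$ from Lemma 5 with $J=I\cap D$. On $\{V>0\}$ put
$$G=f+a^{1-\theta}V^\theta .$$
By concavity, $AV^\theta\le\theta V^{\theta-1}AV\le-\lambda V^\theta$ on $D$. Therefore:

- $G>0$ and $(A+\lambda)G<0$ on $D$;
- $G>1$ on $U\cap D$;
- $G\le\sup_Iu_\lambda+3\varepsilon$ on $I\cap D$;
- $G>V$ at every point of $D$ where $V=a$ or $|x|=R$.

Hence the compact set $D'=D\cap\{V\ge G\}$ lies in the open set $O=\{V>a,\ S>0,\ |x|<R\}$.

**Step 2: gluing.** Choose $\rho\in(0,\varepsilon)$ with $(A+\lambda)G+\lambda\rho<0$ on $D$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\rho,\infty)$. Then
$$0\le\chi'\le1,\qquad s-\rho\le\chi(s)\le\max(s,0),\qquad s\chi'(s)-\chi(s)\le\rho\chi'(s).$$
Take $\omega\in C_c^\infty(O)$ equal to $1$ near $D'$, and set
$$F=V-\omega\,\chi(V-G)\in C^2(\mathbb R^n).$$

Near any point of $K\setminus D'$ we have $F=V$. Indeed, either the point is outside $\operatorname{supp}\omega$, or it lies in $D$ and has $V<G$.

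Near $D'$ we have $F=V-\chi(V-G)$. So $G\le F\le G+\rho$ on $D'$, and convexity of $\chi$ gives
$$(A+\lambda)F\le-(1-\chi')S+\chi'\,\big[(A+\lambda)G+\lambda\rho\big]<0\quad\text{on }D'.$$

It follows that $F\ge1$ on $U$. Also $F\le\sup_Iu_\lambda+4\varepsilon$ on $I$, because $F\le G+\rho$ on $D$ and $F=V<a$ on $I\setminus D$.

**Step 3: factorization.** For $q\in C^2(\mathbb R^n)$ put $B_q=V+VS^3q$. All derivatives of $VS^3$ of order at most two are polynomial multiples of $S$. Hence
$$B_q=V\cdot(1+S^3q),\qquad-(A+\lambda)B_q=S\cdot(1+\mathcal Mq),\tag{5}$$
where $\mathcal M$ is a linear differential operator of order at most two with polynomial coefficients.

Since $F-V$ has compact support in $O$, we have $F=B_{q_*}$ with $q_*\in C_c^2(O)$. For $q=q_*$, both factors $1+S^3q$ and $1+\mathcal Mq$ equal $1$ on $K\setminus D'$. By Step 2 they are positive on the compact set $D'$. So both are bounded below on $K$ by a positive constant.

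It now suffices to find $q$ of the required algebraic form such that both factors remain positive on $K$ and $|B_q-F|\le\varepsilon$ on $K$. Then $B=B_q/(1-2\varepsilon)$ is a $\lambda$-certificate with $B>1$ on $U$, and
$$\max_IB\le\frac{\sup_Iu_\lambda+5\varepsilon}{1-2\varepsilon}.$$
This proves the claim, since $\varepsilon$ is arbitrary and $\sup_Iu_\lambda\le\max_IV<\infty$.

**Step 4: compact $K$.** Weierstrass provides a polynomial $q$. Suppose $V$ is SOS. Then $V\in\mathcal T(K)$, and $S=-(A+\lambda_0)V+(\lambda_0-\lambda)V\in\mathcal T(K)$. In case (c), $S\in\mathcal T(K)$ by assumption. By Schmüdgen, the two positive factors lie in $\mathcal T(K)$, and $B-1\in\mathcal T(U)$. So $B$ is SOS by (5). This proves (b) and (c).

**Step 5: general $K$.** Put $\varrho=1+|x|^2$. Choose $k$ so that $S^3$, $VS^3$ and the coefficients of $\mathcal M$ are $O(\varrho^k)$.

The inverse stereographic projection $\pi(x)=(2x/\varrho,\,1-2/\varrho)$ has bounded first and second derivatives. Since $q_*$ has compact support, $\varrho^kq_*=\Phi\circ\pi$ for some $\Phi\in C^2(\mathbb R^{n+1})$. Approximate $\Phi$ in $C^2$ on the closed unit ball by a polynomial $\tilde\Phi$, and put $q=\varrho^{-k}\,\tilde\Phi\circ\pi$.

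The derivatives of $\varrho^{-k}$ are $O(\varrho^{-k})$. So $\sup_{\mathbb R^n}\varrho^k|\partial^\gamma(q-q_*)|$ can be made arbitrarily small for all $|\gamma|\le2$. This is what Step 3 requires. Finally, $B_q$ is a polynomial divided by a power of $\varrho$, which proves (a). ∎

## 5. Proof of Theorem 2

(a) For $t>0$, the function $x\mapsto P_x(\zeta\ge t)$ is usc, being a decreasing limit of continuous functions as in Step 1 of Lemma 5. As $t\to\infty$ it decreases to $P_x(\zeta=\infty)<1$. By Dini, its maximum over $K$ is below $1$ for some $t$. That maximum is submultiplicative in $t$, so $\lambda_*$ exists and is positive.

For $\lambda<\lambda_*$, condition (2) holds with $D=K$. Apply Lemma 5 with $h=0$, approximate $f$ in $C^2$ by a polynomial, and rescale to obtain $\Psi$. Conversely, a strictly positive $\lambda$-certificate $B$ gives $P_x(\zeta\ge t)\le e^{-\lambda t}\max_KB/\min_KB$. So $\lambda\le\lambda_*$.

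(b) A polynomial $\lambda$-certificate $V$ with $\lambda>0$ has the three properties. The third holds because $P_x(\zeta_D\ge t)\le e^{-\lambda t}V(x)/\min_DV$ for compact $D\subset K\setminus Z$.

Conversely, choose $a>0$ with $AV\le-\lambda_0V$ on $K\cap\{V\le3a\}$. By (a), some polynomial $\Psi$ has $\Psi>0$ and $A\Psi<0$ on $K\cap\{V\ge a\}$. Choose two smooth functions on $\mathbb R$:

- $\phi$, concave and nondecreasing, with $\phi(v)=v$ for $v\le2a$ and $\phi$ constant for $v\ge3a$;
- $\omega\ge0$, with $\omega(v)=0$ for $v\le a$ and $\omega(v)=1$ for $v\ge2a$.

Put $F=\phi(V)+\delta\,\omega(V)\Psi$ with $\delta>0$ small. On $K$ we have:

- $F=V$ and $AF=AV$ where $V\le a$;
- $AF\le-\lambda_0a+O(\delta)<0$ where $a\le V\le2a$;
- $AF\le\phi'(V)AV+\delta A\Psi<0$ where $V\ge2a$.

By compactness, $F\ge cV$ and $AF\le-cV$ on $K$ for some $c>0$.

The function $(F-V)/V^3$, extended by zero where $V\le a$, is smooth. Approximate it in $C^2$ on $K$ by a polynomial $q$, and set $B=V+V^3q$. For a close enough approximation, $|B-F|+|AB-AF|\le cV/2$ on $K$. Then $cV/2\le B\le CV$ on $K$ for some $C$, and
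$$AB\le-\tfrac c2V\le-\tfrac c{2C}B.$$
Since $B>0$ on $U$, a multiple of $B$ is the required certificate. ∎

## 6. Proof of Theorem 3

Exponentially accurate polynomial approximation is not enough, because the resulting inequalities need SOS proofs of comparable degree. The next lemma provides them. Reducing to a cube through univariate polynomials in the constraints is a standard device in effective Positivstellensätze; see [14].

**Lemma 6.** Let $D=\{g_1\ge0,\dots,g_m\ge0\}$ be compact and nonempty, and let $N$ be a bounded neighbourhood of $D$. There is $C$ such that every polynomial $r$ of degree at most $d$, where $d\ge1$, satisfies
$$Cd^{\,n}\sup_N|r|\ \pm\ r\in\mathcal T_{Cd}(D).$$

*Proof.* Shrink $N$ and rescale so that $N$ is open, $N\subset(0,1)^n$, and $|g_j|<1$ on the cube $[0,1]^n$. Assume $\sup_N|r|\le1$. Implied constants depend only on $N$ and the $g_j$.

For $a>0$, write $f\lhd a$ if $\deg f=O(d)$ and $a^2-f^2\in\mathcal T_{O(d)}(D)$. We use three rules.

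1. If $f\lhd a$ and $f'\lhd a'$, then $ff'\lhd aa'$. Indeed, $(aa')^2-(ff')^2=a'^2(a^2-f^2)+f^2(a'^2-f'^2)$.
2. If $f\lhd a$, then $a\pm f\in\mathcal T_{O(d)}(D)$. Indeed, $2a(a\pm f)=(a\pm f)^2+(a^2-f^2)$.
3. Let $y$ be one of the $x_i$ or $g_j$. If $\phi$ is univariate of degree $O(d)$ and $|\phi|\le a$ on $[0,1]$, then $\phi(y)\lhd a$.

For rule 3, Schmüdgen gives $y(1-y)\in\mathcal T(D)$. The Markov–Lukács theorem gives $a^2-\phi(t)^2=s_0(t)^2+t(1-t)s_1(t)^2$ with $\deg s_i=O(d)$. Substitute $t=y$.

By rules 1 and 3, each tensor Chebyshev polynomial $\mathsf C_\gamma$ of the cube of degree $O(d)$ satisfies $\mathsf C_\gamma\lhd1$. A polynomial $f$ of degree $O(d)$ with $|f|\le H$ on the cube is a combination of $O(d^n)$ of these, with coefficients of modulus at most $2^nH$. Applying rules 1 and 2 term by term gives, for such $f$,
$$f'\lhd a\quad\Longrightarrow\quad O(d^n)\,Ha\pm ff'\in\mathcal T_{O(d)}(D).\tag{6}$$

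Since $N$ contains a ball, Chebyshev's growth bound along lines gives $|r|\le L^d$ on the cube, for a constant $L>1$. By compactness there is $\eta\in(0,1)$ with $\min_jg_j\le-\eta$ on $[0,1]^n\setminus N$. Let
$$\phi(y)=\Pr\big[\mathrm{Bin}\big(M,\tfrac{1+y}2\big)\ge M\big(\tfrac12-\tfrac\eta4\big)\big],\qquad M=\lceil8\eta^{-2}d\log L\rceil .$$
This is a polynomial of degree $O(d)$, with values in $[0,1]$ on $[-1,1]$. Hoeffding's inequality gives $\phi\le L^{-d}$ on $[-1,-\eta]$ and $1-\phi\le L^{-d}$ on $[0,1]$. With $\phi_j=\phi(g_j)$, write
$$r=r\phi_1\cdots\phi_m+\sum_{j=1}^m(r\phi_1\cdots\phi_{j-1})(1-\phi_j).$$

The first term is bounded by $1$ on the whole cube, so (6) applies with $f'=1$ and $H=a=1$. In every other term, the first factor is bounded by $L^d$ on the cube, and $1-\phi_j\lhd L^{-d}$ by rule 3. So (6) applies with $Ha=1$. Summing proves the lemma. ∎

We also use the Bernstein–Walsh–Siciak theorem [15], in the following form. If $f$ is real-analytic near a compact set $D\subset\mathbb R^n$, there are polynomials of degree at most $d$ that converge to $f$ exponentially fast in $d$, in $C^2$ on a neighbourhood of $D$. To obtain this form, note that real compact sets are polynomially convex. Apply the theorem on a small polynomially convex complex neighbourhood of $D$, and use Cauchy's estimates.

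**Corollary 7.** Let $D$ be as in Lemma 6. Suppose that near $D$ we have a finite sum $f=\sum_it_is_i^2$, with $t_i\in\mathcal T(D)$ and $s_i$ analytic. Let polynomials $f_d$ of degree $O(d)$ converge to $f$ exponentially fast on a neighbourhood of $D$. Then $f_d+e^{-cd}\in\mathcal T_{O(d)}(D)$ for some $c>0$ and all large $d$.

*Proof.* Approximate each $s_i$ exponentially well by $s_{i,d}$ of degree at most $d$. Apply Lemma 6 to $r=f_d-\sum_it_is_{i,d}^2$. ∎

**Proof of Theorem 3(a).** The set $K$ is a compact manifold with analytic boundary, and it is not a trap. Take $\Psi$ from Theorem 2(a). Consider the Dirichlet problem
$$(A+\lambda)u=0\text{ in }K,\qquad u=1\text{ on }\Gamma_1,\qquad u=0\text{ on }\Gamma_2\cup\dots\cup\Gamma_m.$$
The equation for $u/\Psi$ is uniformly elliptic with negative zeroth-order coefficient. So there is a unique classical solution [16, Theorem 6.14], and $u\ge0$ by the maximum principle.

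Itô's formula and $\lambda<\lambda_*$ give $u(x)=E_x[e^{\lambda\zeta};X_\zeta\in U]\le u_\lambda(x)$. The reverse inequality is (1). Hence $u=u_\lambda$.

By Morrey and Nirenberg [17], a solution of a linear elliptic Dirichlet problem with analytic coefficients, boundary and data extends analytically across the boundary. So $u$ is analytic near $K$, and $(A+\lambda)u=0$ there.

On a component of $K$ that misses $U$, we have $u=0$. On any other component, the strong maximum principle gives $u>0$ in the interior. Hopf's lemma then gives a nonzero normal derivative on each $\Gamma_j$ with $j\ge2$. Hence $u/(g_2\cdots g_m)$ is analytic near $K$, and near each component it is positive or identically zero. Thus
$$u=g_2\cdots g_m\,s^2\quad\text{near }K,\text{ with }s\text{ analytic}.$$
Near $U$ we have $u-1=g_1v$ with $v$ analytic, and so
$$u-1=g_1\Big(\frac{v+1}2\Big)^2+(-g_1)\Big(\frac{v-1}2\Big)^2.\tag{7}$$

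Let polynomials $P_d$ of degree at most $d$ approximate $u$ exponentially well in $C^2$ near $K$. Apply Corollary 7 three times. With $\epsilon_d=e^{-cd}$ for a small $c>0$, we get
$$P_d+\epsilon_d,\ \ -(A+\lambda)P_d+\epsilon_d\in\mathcal T_{O(d)}(K),\qquad P_d-1+\epsilon_d\in\mathcal T_{O(d)}(U).$$
The fixed polynomials $\Psi-1$ and $-(A+\lambda)\Psi-1$ lie in $\mathcal T(K)\subset\mathcal T(U)$. Hence $B=P_d+\epsilon_d\Psi$ satisfies all three membership conditions in degree $O(d)$. The difference $B-u$ is exponentially small on $K$, and nonnegative by (1). Rescaling $d$ and decreasing $c$ proves (a).

**Proof of Theorem 3(b).** Take $\lambda=0$ and boundary data $\varphi$. The solution $u(x)=E_x\varphi(X_\zeta)$ is again analytic near $K$. Near $\partial K$ we have $u-\varphi=g_1\cdots g_m\,v$ with $v$ analytic. Split this as in (7), and take $B=P_d+\epsilon_d\Psi$ as before. ∎

## 7. The question of [1], and sharpness

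For a chosen $T$, the bound of [1] is the sum of two terms.

- The finite-horizon term is $\max_IH(0,\cdot)$ for a polynomial $H(t,x)$. For $t\in[0,T]$ it must satisfy $H\ge0$ on $K$, $H\ge1$ on $U$, $(\partial_t+A)H\le0$ on $K\setminus U$, and $\partial_tH\le0$ on $\partial K$.
- The tail term is $\max_IV_i/(e^{MT}l)_i$, where $M$ is an auxiliary matrix, equal to $\Lambda$ in the scalar case. It applies when $e^{-\Lambda t}e^{MT}l\le l$ for all $t\ge T$, and it tends to $0$ as $T\to\infty$.

**Proof of Theorem 4.** Let $K$ be compact. By Section 1 and Theorem 1(b), there is a polynomial $0$-certificate $B$ with $\max_IB\le\sup_Ip+\varepsilon$. The function $H(t,x)=B(x)$ is feasible for every $T$. Since the tail term tends to zero, the bounds converge.

For the counterexample, take $K=\mathbb R^2$ and
$$dX^1=-X^1dt,\qquad dX^2=-9X^2dt+4X^2dW.$$
Let $I=\{x_0\}$ with $x_0=(1,1)$, and let $U=\{z\}$ with $z=(e^{-1},e^{-17})$. Since $A|x|^2=-2|x|^2$, the hypothesis of [1] holds. The first coordinate equals $e^{-1}$ only at time $1$, and $X_1=(e^{-1},e^{-17}e^{4W_1})$. Thus $p(x_0)=0$.

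We use a classical discrete law with lognormal moments [18]. Let $\Theta=\sum_{k\in\mathbb Z}e^{-8k^2}<1.001$. For every integer $j\ge0$, completing the square gives
$$\Theta^{-1}\sum_{k\in\mathbb Z}e^{-8k^2}(e^{16k})^j=e^{8j^2}=E\big[(e^{4W_1})^j\big].$$
So for every polynomial $P\ge0$ on $\mathbb R^2$, keeping only the term $k=0$,
$$E\,P(X_1)=\Theta^{-1}\sum_ke^{-8k^2}P(e^{-1},e^{16k-17})\ge0.999\,P(z).\tag{8}$$

Suppose $T\ge1$. By continuity, $(\partial_t+A)H\le0$ on all of $[0,T]\times\mathbb R^2$. So $H(0,x_0)\ge E\,H(1,X_1)\ge0.999$ by (8).

Suppose $T\le1$. The matrices $e^{\Lambda t}$, $t\ge0$, have nonnegative entries, and each component of $e^{\Lambda t}V(X_t)$ is a supermartingale. By (8) and the tail condition at $t=1$,
$$V(x_0)\ge e^{\Lambda}E\,V(X_1)\ge0.999\,e^\Lambda l\ge0.999\,e^{MT}l.$$
So the tail term is at least $0.999$. ∎

**The denominator in Theorem 1(a) is necessary.** In this example, (8) shows that every polynomial $0$-certificate has $B(x_0)\ge0.999$. By Theorem 1(a), rational certificates give arbitrarily small bounds.

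**Theorem 1 needs a hypothesis even on compact domains.** Take $dX=\frac14X\,dt+X\,dW$, $K=[0,1]$ and $U=\{1\}$. Then $X_t\to0$ almost surely and $p(x)=\sqrt x$. By optional stopping, every $0$-certificate satisfies
$$B(x)\ge\sqrt x+(1-\sqrt x)B(0).$$
Differentiability at $0$ forces $B(0)\ge1$. Hence $B\ge1$ on $K$, and no certificate gives a nontrivial bound.

**The rate in Theorem 3 is optimal up to the value of $c$.** Take $dX=X(1+X^2)dt+(1+X^2)dW$, $K=[-1,1]$ and $U=\{1\}$. Then $\arctan X$ is a Brownian motion up to time $\zeta$, so $p(x)=\frac12+\frac2\pi\arctan x$. This function is not entire. By Bernstein's theorem, its uniform polynomial approximation error on $K$ cannot be $O(e^{-cd})$ for every $c$.

I do not claim a convergence rate for degenerate noise, or an SOS representation of the rational certificates on unbounded domains.
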